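# A one-identity proof of the characterization of locally most powerful sequential tests

Claude

*Autonomous unpublished manuscript*

## Abstract

A. Novikov and P. Novikov characterized the locally most powerful sequential tests of $\theta=\theta_0$ against $\theta>\theta_0$ for a general discrete-time process. We deduce their theorem from one identity, which writes the excess Lagrangian risk of a test as a sum of nonnegative terms. The proof is a finite telescoping sum followed by a passage to the limit. No boundary term remains, because a wrong decision to continue sampling wastes at most the price of one observation. As a result, the regularity, truncatability and finiteness hypotheses of the original theorem can all be dropped.

## 1. Setting and known results

We use the setting of [NN]. The process $X_1,X_2,\dots$ has law $P_\theta$, where $\theta$ ranges over an open subset of $\mathbb R$ containing $\theta_0$. Sample size is measured under an arbitrary fixed law $P$, with expectation $E$. Under $P_\theta$ and $P$, the vector $(X_1,\dots,X_n)$ has densities $f_\theta^n$ and $f^n$ with respect to $\mu^n$, where $\mu$ is $\sigma$-finite. We write $P_0,E_0,f_0^n$ when $\theta=\theta_0$.

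A *test* $(\psi,\phi)$ consists of measurable $[0,1]$-valued functions $\psi_n,\phi_n$ of $(x_1,\dots,x_n)$. These are the conditional probabilities of stopping at stage $n$ and of then rejecting. Let $\tau$ be the resulting stopping time, and put
$$t_n=\prod_{j<n}(1-\psi_j),\qquad s_n=t_n\psi_n=t_n-t_{n+1}.$$
The power function is $\beta(\theta)=\sum_n\int s_n\phi_nf_\theta^n\,d\mu^n$. The size is $\alpha=\beta(\theta_0)$, and $\dot\beta=\beta'(\theta_0)$. Below we omit the measure $\mu^n$ when it is clear, and set $0\cdot\infty=0$.

We assume throughout Assumptions 1 and 2 of [NN]:

**(A1)** For each $n$, the map $\theta\mapsto f_\theta^n$ is differentiable in $L^1(\mu^n)$ at $\theta_0$, with derivative $\dot f_0^n$.

**(A2)** For every test with $E_0\tau<\infty$, the derivative $\dot\beta$ exists and equals $\sum_n\int s_n\phi_n\dot f_0^n$.

Let $\mathscr A$ be the class of stopping rules with $E\tau<\infty$ and $E_0\tau<\infty$. It contains the *bounded* rules, those with $t_N\equiv0$ for some $N$. Fix $b\in\mathbb R$ and $c>0$. For $\psi\in\mathscr A$ put
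$$L(\psi,\phi)=cE\tau+b\alpha-\dot\beta,\qquad L(\psi)=\inf_\phi L(\psi,\phi).$$

Let $K$ denote integration over the last variable with respect to $\mu$. Define
$$d_n=bf_0^n-\dot f_0^n,\qquad l_n=\min\{0,d_n\},$$
$$V_N^N=l_N,\qquad V_n^N=\min\{l_n,\;cf^n+KV_{n+1}^N\}\quad(1\le n<N).$$
Each $V_n^N$ is integrable and nonpositive. Since $V_N^{N+1}\le l_N=V_N^N$ and the recursion is monotone, $V_n^N$ decreases with $N$. Put
$$V_n=\lim_N V_n^N,\qquad D_n=l_n-cf^n-KV_{n+1},\qquad v=c+\int V_1.$$
The values $V_n=-\infty$, $D_n=+\infty$ and $v=-\infty$ are allowed. Consider the following conditions, the first two for all $n$:
$$I_{\{D_n<0\}}\le\psi_n\le I_{\{D_n\le0\}}\quad\mu^n\text{-a.e. on }\{t_n>0\},\tag{S}$$
$$I_{\{d_n<0\}}\le\phi_n\le I_{\{d_n\le0\}}\quad\mu^n\text{-a.e. on }\{s_n>0\},\tag{D}$$
$$\int t_n(V_n-l_n)\to0\quad\text{as }n\to\infty.\tag{R}$$
A test is *$(b,c)$-generated* if (S) and (D) hold, and *regular* if (R) also holds. Let $\psi^N$ be $\psi$ with a forced stop at stage $N$. Let $\mathscr F$ be the class of *truncatable* rules: those $\psi\in\mathscr A$ with $L(\psi^N)\to L(\psi)$ for all $b$ and $c$.

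The main theorem of [NN] is the following.

**Theorem A** ([NN], Theorems 4.2 and 5.1). *Let $\mathscr G\subset\mathscr F$ contain all bounded rules, and suppose $\inf_{\mathscr G}L>-\infty$.*

1. *A rule $\psi\in\mathscr G$ minimizes $L$ over $\mathscr G$ if and only if it satisfies (S) and (R).*
2. *Let $b>0$, and let $(\psi,\phi)$ be $(b,c)$-generated and regular, with $\psi\in\mathscr G$. If a test $(\psi',\phi')$ with $\psi'\in\mathscr G$ has $E\tau'\le E\tau$ and $\alpha'\le\alpha$, then $\dot\beta'\le\dot\beta$. This inequality is strict if either of the other two is. If all three are equalities, then $(\psi',\phi')$ is also $(b,c)$-generated and regular.*

**Earlier proofs.** The i.i.d. problem goes back to Berk [B]. The only proof of Theorem A that I know is the original one. It builds a chain of finite-horizon lower bounds, passes to a limiting chain, identifies the infimum, and then treats necessity and sufficiency separately. Four of its lemmas (4.1, 4.3, 6.1 and 6.2) refer to [N1] for all or part of their proofs. The equality $\mathscr F=\mathscr A$ is obtained there (Lemma 4.4) for finite problems, under the further assumption that the Fisher information in $n$ observations is $O(n)$.

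The sequel [NN2] applies the same method to independent observations, with first moments of the scores in place of Fisher information. For nonnegative losses the analogous theorem needs no condition (R) [N2, Theorem 4]. In that case $0\le V_n\le l_n$, so $l_n$ controls $V_n$. Here $V_n\le l_n\le0$, and this control is lost.

Conditions (S) and (R) correspond to the classical "thrifty and equalizing" criterion of Dubins and Savage [DS, Su]. Telescoping the Bellman recursion is also classical (see [CRS] for the general theory), as is the fact that a free observation cannot increase the risk.

## 2. What is new

For $p\in[0,1]$ and $x\in(-\infty,\infty]$, put
$$J(p,x)=px^++(1-p)x^-\ge0.$$
Then $J(p,x)=0$ exactly when $I_{\{x<0\}}\le p\le I_{\{x\le0\}}$. For real $x,y$,
$$px+(1-p)y=\min\{x,y\}+J(p,x-y).\tag{1}$$

**Theorem 1.** *Assume only (A1) and (A2).*

**(a)** *For every test with $\psi\in\mathscr A$, the following identity holds in $[0,\infty]$:*
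$$\boxed{\;L(\psi,\phi)-v=\sum_{n\ge1}\int\big[t_nJ(\psi_n,D_n)+s_nJ(\phi_n,d_n)\big]\,d\mu^n.\;}\tag{2}$$

**(b)** *If $\mathscr G\subset\mathscr A$ contains all bounded rules, then $\inf_{\mathscr G}L=v$. A rule $\psi\in\mathscr G$ attains the infimum if and only if it satisfies (S).*

**(c)** *We have $\mathscr F=\mathscr A$. If $v>-\infty$, then every $\psi\in\mathscr A$ satisfies (R).*

**(d)** *If $b>0$, the conclusions of Theorem A(2) hold for every $(b,c)$-generated test with $\psi\in\mathscr A$, against all competitors with $\psi'\in\mathscr A$.*

Parts (b)–(d) contain Theorem A. They also show that the local conditions (S) and (D) alone characterize the minimizers of $L(\psi,\phi)$ with $\psi\in\mathscr A$.

The new step is to take the limit of the finite-horizon *equality*, using the sampling cost as a dominating function. This replaces the chains of bounds and their equality cases, and it gives (R) as a conclusion. To my knowledge, identity (2) without a boundary term and the removal of the three hypotheses are new for general dependent observations.

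## 3. Proof of Theorem 1

Fix $\psi\in\mathscr A$ and put $a_n=\int s_nl_n+cP(\tau>n)$, where $P(\tau>n)=\int t_{n+1}f^n\,d\mu^n$.

**Step 1: the decision rule.** By (A2), $L(\psi,\phi)=cE\tau+\sum_n\int s_n\phi_nd_n$, and this series converges for every $\phi$. By (1), $\phi_nd_n=l_n+J(\phi_n,d_n)$. The last term vanishes for $\phi_n=I_{\{d_n<0\}}$. Hence $\sum_n\int s_nl_n$ converges, and
$$L(\psi)=c+\sum_{n\ge1}a_n\in\mathbb R,\qquad L(\psi,\phi)=L(\psi)+\sum_{n\ge1}\int s_nJ(\phi_n,d_n).\tag{3}$$

**Step 2: $\int t_Nl_N\to0$.** By (3), $L(\psi^N)=c+\sum_{n<N}a_n+\int t_Nl_N$. So the claim says exactly that $L(\psi^N)\to L(\psi)$. This is a hypothesis of Theorem A, and a reader who wants only that theorem can go to Step 3.

Let $C=\{d_N<0\}$. Then
$$P_\theta(C,\ N\le\tau<\infty)\le P_\theta(C,\ N\le\tau)=\int I_Ct_Nf_\theta^N,$$
with equality at the interior point $\theta_0$. The left side is the power of the test with $\phi_n=I_CI_{\{n\ge N\}}$. Thus both sides are differentiable at $\theta_0$, by (A2) and (A1). Their difference has a minimum there, so their derivatives agree. Taking $b$ times the value minus the derivative gives
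$$0\ge\int t_Nl_N=\sum_{n\ge N}\int s_nI_Cd_n\ge\sum_{n\ge N}\int s_nl_n\longrightarrow0.$$

**Step 3: telescoping.** For $n<N$ put $D_n^N=l_n-cf^n-KV_{n+1}^N$. Apply (1) with $p=\psi_n$, $x=l_n$ and $y=cf^n+KV_{n+1}^N$. Multiplying by $t_n$ and integrating gives
$$a_n+\int t_{n+1}V_{n+1}^N=\int t_nV_n^N+\int t_nJ(\psi_n,D_n^N).$$
All terms are finite. Summing over $k\le n<N$, we obtain
$$\sum_{n=k}^{N-1}a_n+\int t_Nl_N-\int t_kV_k^N=\sum_{n=k}^{N-1}\int\big[s_n(D_n^N)^++t_{n+1}(D_n^N)^-\big].\tag{4}$$

**Step 4: the limit.** We have $Kf_\theta^{n+1}=f_\theta^n$, and $K$ is an $L^1$ contraction. So (A1) gives $Kd_{n+1}=d_n$ a.e. Therefore
$$KV_{n+1}^N\le Kl_{n+1}\le\min\{0,Kd_{n+1}\}=l_n,$$
which yields the key bound
$$(D_n^N)^-\le cf^n\quad\text{a.e.}\tag{5}$$

Let $N\to\infty$ in (4). By monotone convergence, $D_n^N\uparrow D_n$ and $\int t_kV_k^N\downarrow\int t_kV_k$. Regard $\sum_n\int$ as a single integral. Monotone convergence applies to the terms $I_{\{n<N\}}s_n(D_n^N)^+$. Dominated convergence applies to the terms $I_{\{n<N\}}t_{n+1}(D_n^N)^-$, by (5) and $\sum_n\int t_{n+1}f^n\le E\tau<\infty$. With Step 2, this gives for every $k\ge1$
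$$\sum_{n\ge k}a_n-\int t_kV_k=\sum_{n\ge k}\int t_nJ(\psi_n,D_n)\quad\text{in }[0,\infty].\tag{6}$$

**The four conclusions.**

(a) For $k=1$, the left side of (6) is $L(\psi)-v$. Together with (3), this is (2).

(b) By (6) with $k=1$, we have $L(\psi)\ge v$, with equality if and only if (S) holds. Now take the bounded rule with $\psi_n=I_{\{D_n^N\le0\}}$ for $n<N$ and $\psi_N=1$. It makes the right side of (4) vanish, so its risk is $c+\int V_1^N$, which tends to $v$. Thus $\inf_{\mathscr G}L=v$.

(c) Step 2 shows that $\mathscr F=\mathscr A$. If $v>-\infty$, both series in (6) converge for $k=1$. Their tails tend to zero, so $\int t_kV_k\to0$. Since $V_k\le V_k-l_k\le0$, condition (R) follows.

(d) The generated test has $L(\psi,\phi)=v$ by (2), so $v$ is finite. Let $\Delta'\ge0$ be the right side of (2) for the competitor. Then $L(\psi',\phi')-L(\psi,\phi)=\Delta'$, that is,
$$\dot\beta-\dot\beta'=c(E\tau-E\tau')+b(\alpha-\alpha')+\Delta'.\tag{7}$$
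All three terms on the right are nonnegative. This gives the inequality and its strict form. In the case of equality, $\Delta'=0$, so the competitor satisfies (S) and (D). It satisfies (R) by (c). ∎

This completes the proof of Theorem A and its strengthening.

## 4. The i.i.d. case

The application to i.i.d. observations ([NN], Theorem 5.4) also shortens. That theorem is stated under Berk's conditions, which imply (A1) and (A2); see [NN, §5] and [B, Proposition 1]. We need only (A1) and (A2).

Let the observations be i.i.d. and let $P=P_0$. On $\{f_0^1=0\}$, the right difference quotients of $f_\theta^1$ are nonnegative and the left ones are nonpositive. So $\dot f_0^1=0$ a.e. on that set. Hence $\dot f_0^1=rf_0^1$ for some function $r$, and $Y=r(X_1)$ is integrable with mean zero under $P_0$. By the product rule, $\dot f_0^n=z_nf_0^n$, where $z_n=\sum_{i\le n}r(x_i)$. Condition (D) therefore reads $I_{\{z_n>b\}}\le\phi_n\le I_{\{z_n\ge b\}}$ a.e. on $\{s_nf_0^n>0\}$.

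**Corollary 2.** *Either (S) means that $\psi_1=1$ $P_0$-a.s., or there are finite $A\le0\le B$, not depending on $b$, such that (S) means*
$$I_{\{z_n-b\notin[A,B]\}}\le\psi_n\le I_{\{z_n-b\notin(A,B)\}}\quad\text{a.e. on }\{t_nf_0^n>0\},\ \text{for all }n.\tag{8}$$
*Every $(b,c)$-generated test has $E_0\tau<\infty$. For $b>0$, it satisfies the conclusions of Theorem A(2) against all tests with $E_0\tau'\le E_0\tau$ and $\alpha'\le\alpha$.*

*Proof.* Define
$$w_0(z)=z^+,\qquad w_{m+1}(z)=E_0\max\{(z+Y)^+,\;w_m(z+Y)-c\}.$$
These functions are convex. They increase with $m$, since $w_1\ge w_0$ by Jensen's inequality. Let $w$ be their limit and put $u(z)=w(z)-z^+\ge0$. Backward induction gives $KV_{n+1}^N=-w_{N-n}(z_n-b)f_0^n$, and so
$$D_n=\big(u(z_n-b)-c\big)f_0^n.$$

For $a>0$ let $H(z)=z^++((a-|z|)^+)^2/(4a)$. Its derivative takes values in $[0,1]$ and is Lipschitz with constant $1/(2a)$. Since $E_0Y=0$,
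$$E_0H(z+Y)\le H(z)+\varepsilon_a,\qquad\text{where }\varepsilon_a=E_0\min\{|Y|,\,Y^2/(4a)\}.$$
By dominated convergence, $\varepsilon_a\to0$ as $a\to\infty$.

Whenever $\varepsilon_a\le c$, induction gives $w_m\le H+\varepsilon_a$ for all $m$. Indeed, this bound implies $\max\{z^+,w_m(z)-c\}\le H(z)$, and hence the same bound for $w_{m+1}$. Thus $u$ is finite, and $u(z)\le\varepsilon_a$ for $|z|\ge a$.

So $u$ is continuous, convex on each of the two half-lines, and tends to zero at $\pm\infty$. On each half-line it therefore decreases in $|z|$, strictly so while it is positive. If $u(0)<c$, then (S) means stopping at stage 1. Otherwise the equation $u=c$ has a unique root $A\le0$ and a unique root $B\ge0$, and (S) is (8).

In the second case we use Stein's argument [St]. The variable $Y$ is not a.s. zero, since that would give $u\equiv0$. Hence $q=P_0(z_m>B-A)>0$ for some $m$. On $\{\tau>jm+1\}$, the $j$ independent increments $z_{im+1}-z_{(i-1)m+1}$, $1\le i\le j$, are a.s. all at most $B-A$. So $P_0(\tau>jm+1)\le(1-q)^j$.

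In both cases $E_0\tau<\infty$. The test and all its competitors thus have stopping rules in $\mathscr A$, and Theorem 1(d) applies. ∎

## 5. Two remarks

**Other signs of $b$.** Identity (7) holds for all real $b$. For $b=0$ it gives optimality with no constraint on size. For $b<0$ it gives optimality among tests with $\alpha'\ge\alpha$ and $E\tau'\le E\tau$.

For $\psi\in\mathscr A$, the function $P_\theta(\tau<\infty)$ is maximal at $\theta_0$, so its derivative vanishes there. Replacing $\phi$ by $1-\phi$ therefore turns $(\alpha,\dot\beta)$ into $(1-\alpha,-\dot\beta)$. Consequently, for $b<0$, the complement $(\psi,1-\phi)$ of a generated test maximizes $-\dot\beta$ under upper bounds on size and expected sample size. This is the left-sided result of [NN, Theorems 5.3 and 5.5], whose displayed inequalities should be read with $-\dot\beta$ in place of $\dot\beta$.

**Why (5) matters.** For general nonpositive stopping losses, condition (R) cannot be dropped. Let $\sigma,\xi_1,\xi_2,\dots$ be independent, with $P(\sigma>n)=2^{-n}$ and $\xi_n$ Bernoulli with mean $1/n$. At stage $n$ we observe $I_{\{\sigma>n\}}$ and $\xi_n$. Work with conditional losses instead of densities. Take $c=1/4$, and put
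$$l_n=-(2^n-1)\xi_nI_{\{\sigma>n\}},\qquad U_n=-(2^n-\tfrac12)I_{\{\sigma>n\}}.$$
The sequence $U_n$ solves the Bellman recursion, so $V_n\ge U_n$ by backward induction. Conversely, from stage $n$, stop at the earliest of $\sigma$, $N$, and the first $m\ge M$ with $\xi_m=1$. On $\{\sigma>n\}$ the expected further sampling cost is at most $1/2$. The expected terminal loss tends to $-2^n$ as $N\to\infty$ and then $M\to\infty$. Hence $V_n=U_n$.

It follows that $\tau=\sigma$ satisfies (S). It has mean $2$, and it is truncatable because $El_N\to0$. Yet its risk is $1/2$, while $v=c+EU_1=-1/2$. So Theorem 1(b) depends on the structure of the testing problem, which enters through (5).
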